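# Ground-state degeneracy and zero-point entropy of the spinel spin glasses CuGa₂O₄ and CuAl₂O₄

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calorimetry has assigned zero-point entropies of 4.96 and 4.76 J K⁻¹ mol⁻¹ to CuGa₂O₄ and CuAl₂O₄, and these values have been attributed to an exceptionally degenerate ground state. Here the zero-point entropy is derived rigorously for quantum spins ½ on the diluted spinel lattice. For any spin Hamiltonian, arbitrarily weak continuous disorder in the exchange and in its tetragonal anisotropy leaves at most a twofold degeneracy per connected copper cluster. When the thermodynamic limit is taken first, the infinite cluster has no zero-point entropy for generic nearest-neighbour exchange, in the sense of Baire. The entropy is then an exact sum over the finite clusters. For randomly placed cations it lies between 0.065 and 0.43 J K⁻¹ mol⁻¹ for CuGa₂O₄, and between 0.0064 and 0.19 J K⁻¹ mol⁻¹ for CuAl₂O₄. Under these hypotheses, ground-state degeneracy accounts for less than a tenth of the reported values.

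## 1. Introduction

The entropy of a frustrated system need not vanish at absolute zero. In water ice and spin ice, the residue is explained by counting the configurations that satisfy a local rule [1, 2]. A quantum spin glass offers no such rule, because its bond energies neither commute nor can be minimised together.

Fenner *et al* [3] integrated the magnetic specific heat of CuGa₂O₄ and CuAl₂O₄ from 0.5 K to 30 K and recovered only 0.8 and 1.0 J K⁻¹ mol⁻¹. Subtraction from R ln 2 = 5.76 J K⁻¹ mol⁻¹ gave zero-point entropies S₀ of 4.96 and 4.76 J K⁻¹ mol⁻¹. They inferred a ground-state degeneracy beyond that of the standard spin glass models. They also pointed out that none of those models describes these insulators, whose exchange is short-ranged and whose spin type is unknown.

This paper treats the actual copper network, with quantum spins and with the form of exchange proposed for CuGa₂O₄ by Petrakovskii *et al* [4]. It gives a sharp bound on the degeneracy, a formula for the generic zero-point entropy, and numerical limits that require no fitted exchange constants.

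## 2. Model Details

Each formula unit has one tetrahedral (A) site and two octahedral (B) sites. An A site has 4 A and 12 B neighbours, and a B site has 6 of each. Copper occupies the A and B sites independently with probabilities $a$ and $b$, where $a+2b=1$. The occupancies quoted in [3] give $(a,b)=(0.16,0.42)$ for CuGa₂O₄ and $(0.66,0.17)$ for CuAl₂O₄.

Neighbouring copper ions are joined by a bond, and the connected components of this network are called clusters. Angle brackets denote a mean per copper ion. In particular, $\kappa=\langle\sum_{C\text{ finite}}1\rangle$ is the number of finite clusters per ion. I set $k_B=1$, so an entropy $s$ per ion is $Rs$ per mole.

The Hamiltonian is

$$
H=H_0+\sum_{e=ij}\big[J_e\,\mathbf S_i\cdot\mathbf S_j+D_e(\mathbf n_e\cdot\mathbf S_i)(\mathbf n_e\cdot\mathbf S_j)\big]. \tag{1}
$$

The unit vectors $\mathbf n_e$ are the Jahn–Teller axes and are arbitrary. A bond is of Heisenberg, Ising or XY type when $D_e=0$, $J_e=0$ or $D_e=-J_e$ respectively. The Hermitian operator $H_0$ contains any other interactions.

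Two cases are treated together:

- In the *anisotropic case*, both $J_e$ and $D_e$ vary, and $m(n)=2$.
- In the *isotropic case*, $D_e=0$ and $m(n)=n+1$.

The limits of large size and low temperature need not commute [5], so the infinite crystal is also considered directly. For this purpose take $H_0=0$. Let $\omega$ be the cation arrangement, together with any independent local labels such as distortion directions. Let the axes be measurable, translation-covariant functions of $\omega$.

An *exchange law* $x$ specifies couplings $J_e(\omega)\in I$ and $D_e(\omega)\in I'$ that are measurable and translation covariant, with

$$
\|x\|=\Big\langle\sum_e\big(|J_e|+|D_e|\big)\Big\rangle<\infty .
$$

Here $I$ and $I'$ are fixed closed intervals containing 0. Both have positive length, except that $I'=\{0\}$ in the isotropic case. For example, $I=[0,\infty)$ gives antiferromagnetic exchange. The laws form a complete metric space $X$. A property is *generic* if it holds on a countable intersection of open dense subsets of $X$.

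Let $f(T)$ be the disorder-averaged free energy per ion in the limit of large boxes, with $f(0)$ the ground-state energy. The limit exists by the usual division into blocks, since removing a bond changes a free energy by at most the norm of that bond. As $f$ is concave, the zero-point entropy is

$$
s_0=\lim_{T\downarrow0}\frac{f(0)-f(T)}{T}=\inf_{T>0}\frac{f(0)-f(T)}{T}. \tag{2}
$$

## 3. Results

### Degeneracy of a finite sample

**Theorem 1.** *Take spins ½ on any finite graph, with any $H_0$ and any axes. There is a nonzero polynomial in the couplings such that, wherever it does not vanish, every energy level of (1) has degeneracy at most*

$$
\prod_C m(|C|), \tag{3}
$$

*where $C$ runs over the clusters. In particular, this holds with probability one if the couplings have a joint density, or are independent with continuous distributions, however narrow.*

Both forms of (3) are sharp. With $H_0=0$, each odd cluster has a Kramers doublet, and an isotropic ferromagnetic cluster of $n$ ions has $n+1$ ground states.

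The proof uses two standard tools. First, for a Hermitian matrix $M$ with eigenvalues $\lambda_i$, put

$$
F_m(M)=\prod_{|Y|=m+1}\ \sum_{i<j\in Y}(\lambda_i-\lambda_j)^2 ,
$$

where $Y$ runs over sets of indices. This is symmetric in the eigenvalues, so it is a homogeneous polynomial in the entries of $M$. It vanishes exactly when some eigenvalue has multiplicity greater than $m$.

Second, let $E$ be an eigenvalue of a Hermitian matrix $h$, with projector $P$, and let $Q=1-P$. For small Hermitian $V$, the eigenvalues of $h+V$ near $E$ are those of a Hermitian operator $M$ on the range of $P$. This operator is analytic in $V$ and satisfies [6]

$$
M=E+PVP+PVQ(E-h)^{-1}QVP+O(\|V\|^3). \tag{4}
$$

The main step concerns trees. To make the induction close, one vertex is allowed a larger spin.

**Lemma.** *Take a tree with $n\ge2$ vertices and arbitrary axes, and let $H_0=0$. Give the root any spin $s\ge\frac12$ and all other vertices spin ½. Then some choice of couplings makes every multiplicity at most $m$, where $m=2$ in the anisotropic case and $m=2s+n$ in the isotropic case.*

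*Proof.* Let $r$ be the root, $t$ one of its neighbours, and $h=\mathbf S_r\cdot\mathbf S_t$. The two eigenspaces of $h$ have total spin $S=s\pm\frac12$. If $S>0$, the projection theorem gives

$$
P\mathbf S_tP=g\,\mathbf S,\qquad P\mathbf S_rP=(1-g)\,\mathbf S,\qquad g=\pm\frac1{2s+1}. \tag{5}
$$

Neither $g$ nor $1-g$ is zero.

*Two vertices.* The eigenspaces of $h$ have dimension at most $2s+2$, which settles the isotropic case. In the anisotropic case, take the bond axis as $z$ and write $S_r^zS_t^z=S^zS_t^z-\frac14$. By (5), a small $D$ shifts the state with $S^z=\mu$ by $D(g\mu^2-\frac14)$ to first order. Only $\mu$ and $-\mu$ can remain degenerate.

*Induction step.* Let $n\ge3$ and write $H=h+V$, with the couplings of all other bonds in a small ball about zero. The spectrum splits into two separated groups, described by operators $M_+$ and $M_-$ as in (4). The functions $F_m(M_\pm)$ are analytic on the ball. If neither vanishes identically, their product is nonzero somewhere. It therefore suffices to find suitable couplings for each group separately.

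Suppose first that $S>0$. By (5), $PVP$ has the form (1) on the tree obtained by merging $r$ and $t$ into a root of spin $S$. Each coupling is multiplied by a nonzero constant, so every Hamiltonian of that form can be obtained. By induction, choose $V$ so that $F_m(PVP)\ne0$. In the isotropic case this uses $2S+n-1\le 2s+n$. On replacing $V$ by $\varepsilon V$, we have $(M-E)/\varepsilon\to PVP$. Hence $F_m(M)\ne0$ for small $\varepsilon>0$.

Suppose next that $S=0$, so that $s=\frac12$. If $n=3$, this group has only two states and there is nothing to prove. Otherwise let $j_1,\dots,j_k$ be the other vertices adjacent to $r$ or $t$. Put $\tau_l=1$ if $j_l$ is attached to $r$, and $\tau_l=-1$ if it is attached to $t$.

Write each bond as $\mathbf S_i\cdot K\mathbf S_j$, with $K=J\mathbb 1+D\,\mathbf n\mathbf n^{\mathsf T}$. Give the bond attaching $j_1$ the tensor $\varepsilon^2\mathbb 1$. For $l\ge2$, give the bond attaching $j_l$ a tensor $\varepsilon^3K_l$. Let the bonds touching neither $r$ nor $t$ sum to $\varepsilon^5V'$.

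On the singlet, $\mathbf S_tP=-\mathbf S_rP$, $P\mathbf S_rP=0$ and $PS_r^\alpha S_r^\beta P=\frac14\delta_{\alpha\beta}P$. The gap to the triplet is 1. Thus (4) gives

$$
M=-\tfrac34+\varepsilon^5V'-\tfrac14\,\mathbf B\cdot\mathbf B+O(\varepsilon^6),
\qquad
\mathbf B=\varepsilon^2\tau_1\mathbf S_{j_1}+\varepsilon^3\sum_{l\ge2}\tau_lK_l\mathbf S_{j_l}.
$$

Expanding the square,

$$
M=-\tfrac34-\tfrac3{16}\varepsilon^4+\varepsilon^5\Big[V'-\tfrac12\sum_{l\ge2}\tau_1\tau_l\,\mathbf S_{j_1}\cdot K_l\mathbf S_{j_l}\Big]+O(\varepsilon^6).
$$

The bracket is an arbitrary Hamiltonian of the form (1) on a tree of $n-2\ge2$ spins ½. That tree is obtained by deleting $r$ and $t$ and joining $j_2,\dots,j_k$ to $j_1$, with each new bond keeping the axis of $K_l$. By induction, the bracket can be chosen with $F_m\ne0$. Then $F_m(M)\ne0$ for small $\varepsilon>0$. ∎

*Proof of Theorem 1.* Let $m$ be the product (3), and write $H=H_0+V(y)$, where $y$ lists the couplings. In each cluster with at least two ions, apply the lemma to a spanning tree and set the other couplings to zero. An isolated ion has $2=m(1)$ states.

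Multiply the cluster Hamiltonians by constants chosen outside finitely many hyperplanes, so that different tuples of cluster energies have different sums. The resulting couplings satisfy $F_m(V(y))\ne0$.

It follows that $F_m(V(y))$ is the part of highest degree of the polynomial $F_m(H_0+V(y))$, which is therefore nonzero. By Fubini's theorem, its zero set has probability zero under either hypothesis on the couplings. ∎

In a box of side $L$, only $O(L^2)$ clusters reach the surface. In the anisotropic case, Theorem 1 thus bounds the mean ground-state entropy per ion by $\kappa\ln2+O(1/L)$, whatever $H_0$ may be. The same bound holds for the zero-point entropy of a macroscopic powder of magnetically independent grains of that size. There the limit $T\to0$ commutes with the average over grains, by bounded convergence.

### The infinite crystal

Let $g_C$ be the ground-state degeneracy of a finite cluster $C$.

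**Theorem 2.** *For a generic exchange law, $g_C\le m(|C|)$ almost surely for every finite cluster, and*

$$
s_0=\Big\langle\sum_{C\ \mathrm{finite}}\ln g_C\Big\rangle . \tag{6}
$$

*For each $\delta>0$, the laws with $s_0\ge\langle\sum_{C\ \mathrm{finite}}\ln m(|C|)\rangle+\delta$ form a closed, nowhere dense set.*

*Proof.* Separate the ions in finite clusters from the rest. This gives $f=f_{\rm fin}+f_\infty$ and $s_0=s_{\rm fin}+s_\infty$, and each part obeys (2). For a finite cluster, the quotient in (2) is at most $\ln2$ per ion and tends to $(\ln g_C)/|C|$. By bounded convergence, $s_{\rm fin}$ equals the right side of (6) for every law.

Let $p(x)$ be the fraction of ions lying in finite clusters with $g_C>m(|C|)$, and put $\Delta=s_\infty+p\ge0$. I show that $\{\Delta<\delta\}$ is open and dense for every $\delta>0$.

*Openness.* At each $T\ge0$ we have $|f_\infty(T;x)-f_\infty(T;x')|\le\|x-x'\|$. By (2), $s_\infty$ is an infimum of continuous functions, so it is upper semicontinuous. The same applies to $s_0$.

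Any convergent sequence of laws has a subsequence that converges almost surely on every bond. The ground-state degeneracy of a finite matrix is upper semicontinuous. Fatou's lemma then shows that $p$ is upper semicontinuous as well.

*Density.* Bounded laws are dense, so start with a bounded $x$. The Rokhlin lemma [7] states that, for a free probability-preserving action of $\mathbb Z^3$, any box and any $\eta>0$, there is a measurable set whose translates by the box are disjoint and cover probability at least $1-\eta$. Translations act freely on almost every $\omega$. We therefore obtain a covariant family of disjoint boxes of $L^3$ primitive cells, covering all but a fraction $1/L$ of the crystal.

Modify $x$ in two steps.

1. On each bond of an infinite cluster that is not contained in a single box, set the couplings to zero.
2. Consider each finite cluster, and the part of the infinite clusters inside each box. On each of these finite graphs, move every coupling by less than $1/L$, to an allowed point where the polynomial of Theorem 1 is nonzero.

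In the second step, order the bonds lexicographically and take the first suitable point in a fixed list of rational points. The choice is then measurable and covariant. The new law $x'$ satisfies $\|x'-x\|=O(1/L)$ and $p(x')=0$.

Under $x'$, the ions of the infinite clusters form independent finite systems. Within a box, each connected piece of an infinite cluster must reach the surface. There are thus $O(L^2)$ pieces, each with at most $6L^3$ ions. By (3), a box contributes $O(L^2\ln L)$ to the zero-point entropy. Each uncovered ion contributes $\ln2$. Hence

$$
s_\infty(x')=O(L^{-1}\ln L),
$$

and taking $L$ large proves density.

By Baire's theorem, the intersection of the sets $\{\Delta<1/k\}$ is dense, and $\Delta=0$ on it. The last assertion follows because $s_0$ is upper semicontinuous. ∎

The cuts are only a device of the proof. The laws for which the density of vanishing bonds is below $1/k$ also form an open dense set, so a generic law has no vanishing bonds.

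### Values for the two materials

An isolated ion has $g_C=2$. The density of isolated ions is

$$
\rho_1=a(1-a)^4(1-b)^{12}+2b(1-a)^6(1-b)^6 .
$$

Theorem 2 therefore gives

$$
\rho_1\ln2\ \le\ s_0\ \le\
\begin{cases}\kappa\ln2&\text{(anisotropic)},\\[2pt] \kappa\ln(1+1/\kappa)&\text{(isotropic)}.\end{cases} \tag{7}
$$

The isotropic bound follows from Jensen's inequality, since the mean size of a finite cluster is at most $1/\kappa$. Both upper bounds increase with $\kappa$.

To bound $\kappa$, consider the highest (001) layer of a finite cluster. Such a layer contains only A sites or only B sites.

An A site has 2 A and 6 B neighbours above it. Occupied A sites with no copper neighbour above them thus have density $a(1-a)^2(1-b)^6$.

For the B layers, place a B site at the origin and measure lengths in eighths of the cubic cell edge. Its neighbours are

- B sites at $\pm(2,2,0)$, $\pm(2,0,2)$ and $\pm(0,2,2)$;
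- A sites at $\pm(3,-1,-1)$, $\pm(-1,3,-1)$ and $\pm(-1,-1,3)$.

The B sites of a layer thus form chains. The origin shares both of its higher B neighbours with $(2,2,0)$, and all three of its higher A neighbours with $(-2,-2,0)$. Successive links of a chain therefore carry disjoint sets of higher sites. These sets are free of copper with alternating probabilities

$$
u=(1-b)^2,\qquad v=(1-a)^3 .
$$

A maximal occupied run of $k$ sites occurs at a given position with probability $b^k(1-b)^2$, and it meets $k+1$ links. There are two starting positions per formula unit. Summed over these, the probability of having no copper neighbour above the run is $2(uv)^{(k+1)/2}$ for odd $k$, and $(u+v)(uv)^{k/2}$ for even $k$.

Every finite cluster contains such a run or such an A site. Summing over $k$ gives

$$
\kappa\le a(1-a)^2u^3+\frac{u^2v\,[\,2b+b^2(u+v)\,]}{1-b^2uv}. \tag{8}
$$

The two terms are 0.00430 and 0.06979 for CuGa₂O₄, and 0.02494 and 0.00674 for CuAl₂O₄. Table 1 follows from (7) and (8).

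**Table 1.** Generic zero-point entropies in J K⁻¹ mol⁻¹. Bounds are rounded outwards.

| | CuGa₂O₄ | CuAl₂O₄ |
|---|---|---|
| $\rho_1$ | 0.01135 | 0.001114 |
| Upper bound on $\kappa$ | 0.0741 | 0.0317 |
| $S_0$, anisotropic exchange | **0.065 to 0.43** | **0.0064 to 0.19** |
| $S_0$, isotropic exchange | 0.065 to 1.65 | 0.0064 to 0.92 |
| $S_0$ reported in [3] | 4.96 | 4.76 |

In the anisotropic case, no chemical ordering of the cations can restore the reported degeneracy. Choose one ion from each cluster of a large sample, and let these ions fill fractions $\alpha$ of the A sites and $\beta$ of the B sites. No two chosen ions are neighbours, so the B tetrahedra give $4\beta\le1$.

The four sites $(0,0,0)$, $(2,2,0)$, $(3,-1,-1)$ and $(1,1,-3)$ are also mutual neighbours. Averaging over their images under the space group gives $2\alpha+2\beta\le1$. Up to surface terms, the number of clusters per formula unit is then $\alpha+2\beta\le\frac34$. For every cation arrangement, Theorem 1 limits the ground-state entropy to $\frac34R\ln2<4.33$ J K⁻¹ mol⁻¹.

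### Nonzero temperature

For Ising-like spins, an elementary argument gives a bound at the temperatures of the experiment.

**Theorem 3.** *On a graph with $N$ ions and $c$ clusters, let $H=\sum_eD_eS_i^zS_j^z+V$. Suppose that the $D_e$ are independent, with densities at most $1/W$. Suppose also that $V$ has zero diagonal in the $S^z$ basis and that $\mathbb E\|V\|\le wN$. With $\gamma=2\pi^2/(3W)$, the mean entropy per ion obeys*

$$
s(T)\le\frac cN\ln2+\gamma T+\sqrt{2\gamma w}.
$$

*Proof.* First let $V=0$. A configuration is determined by one spin in each cluster and by the relative orientations along a spanning forest. The logarithm of the odds that bond $e$ is parallel is $-D_e/2T$ plus a term independent of $D_e$. The entropy of a binary variable with log-odds $y$ has integral

$$
\int_{-\infty}^{\infty}\Big[\ln(1+e^{-|y|})+\frac{|y|}{1+e^{|y|}}\Big]dy=\frac{\pi^2}{3}.
$$

Each relative orientation thus has mean entropy at most $\gamma T$. Subadditivity of entropy proves the case $V=0$.

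In general, let $f$ and $f^{\rm I}$ be the mean free energies per ion with and without $V$. Using the Ising Gibbs state as a trial state gives $f\le f^{\rm I}$, and the norm of $V$ gives $f\ge f^{\rm I}-w$. By concavity, for any $t>0$,

$$
s(T)\le\frac{f(T)-f(T+t)}t\le\frac cN\ln2+\gamma\Big(T+\frac t2\Big)+\frac wt .
$$

Minimising over $t$ completes the proof. ∎

For Ising spins with $W\ge6.1$ K, the equilibrium entropy of either material is therefore already below the reported S₀ at 0.5 K.

## 4. Discussion

The closest theoretical figure available in [3] was 4.30 J K⁻¹ mol⁻¹, from the Tanaka–Edwards calculation for the infinite-range XY glass [8]. That calculation counts classical metastable configurations over a range of energies, so it does not give a ground-state degeneracy. Equation (6) applies to the quantum, short-range problem. It places the whole generic zero-point entropy on the copper clusters that dilution has detached from the network. I know of no earlier calculation of this quantity for the two materials.

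Keating, Linden and Wells [9] proved generic nondegeneracy for spin chains with local fields, using the principle that one nondegenerate example suffices. Without fields, such an example need not exist. A chain with alternating $S^xS^x$ and $S^yS^y$ bonds is exponentially degenerate for all couplings, and anticommuting conserved quantities have the same effect in higher dimensions [10].

The lemma supplies the required example for exchange of the form (1), on every graph and for all axes. Its two moves come from real-space renormalisation: singlet elimination is due to Ma, Dasgupta and Hu [11], and the formation of larger spins to Westerberg *et al* [12]. Here they are applied to every level and always at a single root, which keeps the factors in (5) from vanishing.

Radin [13] proved a generic third law for short-range classical lattice gases. Theorem 2 follows that approach to genericity, for frustrated quantum spins with only nearest-neighbour two-spin exchange. It holds even when full rotation symmetry is imposed. Lavasani *et al* [14] suggested that extensive degeneracy cannot be robust in geometrically local quantum systems. Theorem 2 establishes this for the present class when perturbations are measured by their mean size. It does not address perturbations that are small on every bond.

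The results have three limits:

- Theorem 2 does not decide the entropy of one prescribed law, such as the fitted constants of [4] or independent random Heisenberg couplings in an infinite single crystal.
- Theorems 1 and 2 do not give the temperature at which the limiting entropy is approached.
- All three theorems concern equilibrium, so they do not bound entropy frozen in by cooling at a finite rate.

The measured specific heat is therefore not contradicted. Under the hypotheses above, however, its shortfall from R ln 2 cannot be ground-state degeneracy. Most of it would have to be released outside the measured interval or be retained out of equilibrium. Later experiments make a contribution from above 30 K plausible. CuAl₂O₄ has a Curie–Weiss temperature of −137 K [15], and the magnetic excitations of CuGa₂O₄ extend to about 6 meV, or 70 K [16].

## 5. Conclusion

Arbitrarily weak continuous disorder in tetragonal exchange reduces the degeneracy of any spin-½ Hamiltonian to at most two per connected cluster. For generic exchange on the infinite diluted spinel lattice, only the finite clusters contribute to the zero-point entropy. This gives $S_0\le0.43$ J K⁻¹ mol⁻¹ for CuGa₂O₄ and $S_0\le0.19$ J K⁻¹ mol⁻¹ for CuAl₂O₄, at least 11 and 25 times smaller than the values inferred from calorimetry. For strictly isotropic exchange, the corresponding bounds are 1.65 and 0.92 J K⁻¹ mol⁻¹.
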